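# A short proof of the fifth moment bound for modular $L$-functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Kıral and Young that $\sum_f L(1/2,f)^5\ll q^{1+\theta+\varepsilon}$, where $f$ runs over the newforms of fixed weight and prime level $q$. We bound $L(1/2,f)^2$ by periods of a product of two theta series, one bounded and the other square-integrable. The theorem then follows from the norm bound for Hecke operators, the Bergman kernel, and an elementary count of pairs of lattice vectors.

## 1. Introduction

Let $q$ be prime, let $k\ge4$ be even, and let $H_k(q)$ be the set of normalized newforms of weight $k$ on $\Gamma_0(q)$. Let $0\le\theta<1/2$ be an admissible exponent towards the Ramanujan–Petersson conjecture. This means that the Hecke eigenvalues of Maass cusp forms on every $\Gamma_0(N)$ satisfy $|\lambda(n)|\le\tau(n)n^\theta$ for $(n,N)=1$. By Kim and Sarnak [KS], $\theta=7/64$ is admissible.

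**Theorem.** *For every $\varepsilon>0$,*
$$\sum_{f\in H_k(q)}L(\tfrac12,f)^5\ll_{k,\varepsilon}q^{1+\theta+\varepsilon}.$$

**Previous results.** For $k\in\{4,6,8,10,14\}$ this is the main theorem of Kıral and Young [KY]. Their 78-page proof uses fourfold Poisson summation, stationary phase, the Kuznetsov formula at Atkin–Lehner cusps, the spectral large sieve, and a delicate analysis of "fake" main terms.

Later proofs of fifth moment bounds in the level aspect go through spectral reciprocity.

- Blomer and Khan [BK] proved the analogue for Maass forms. They deduce it quickly from a reciprocity formula for the twisted fourth moment. That formula requires the Kuznetsov and $\mathrm{GL}_3$ Voronoi formulas twice each, followed by analytic continuation.
- Zacharias [Z] obtained their twisted fourth moment bound over number fields, using regularized periods.
- Yang [Y1] extended the fifth moment bound, for forms spherical at infinity, to squarefree and prime-power levels over totally real fields. He uses Fourier expansions on $\mathrm{GL}_3$.
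- Yang [Y2] treated prime level over any number field. He regularizes an integral of four Eisenstein series, continues it meromorphically, and estimates six correction terms.

**What is new.** The exponent is unchanged. The contribution is the proof, which uses no Kloosterman sums, Bessel functions, Kuznetsov or Voronoi formula, large sieve, regularization or contour shift. There is no dual moment to estimate and there are no main terms to cancel. The inputs are the standard facts in §2.

Sections 3–6 prove the theorem of [KY]. A short additional argument in §7 covers all even $k\ge4$. Unlike the works above, we obtain only an upper bound and no reciprocity formula.

**The idea.** As in [KY] and [BK], we expand one factor $L(1/2,f)$ as a sum of length $\sqrt q$ and estimate each term separately. The $\ell$-th term becomes the integral of a product of four functions of level one, translated by $1,q,\ell$ and $q\ell$. Following Venkatesh [V] and Michel–Venkatesh [MV], we regroup them as two functions of level $\ell$ and apply the norm bound for the $q$-th Hecke operator. The versions of this regrouping with and without the root number both appear in [Z].

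The obstacle is that the natural four functions are Eisenstein series, whose products are not square-integrable. Two observations remove it.

1. An upper bound for $L(1/2,f)$ needs only a *difference* of values of $f$ on the imaginary axis (Lemma 1). This replaces one Eisenstein series by a bounded function.
2. The other becomes a sum over lattice vectors. In a product of two such sums, the non-parallel pairs have bounded $L^2$-norm (Lemma 3). The parallel pairs give only the usual diagonal term.

## 2. Notation and standard facts

Implied constants depend only on $k,\theta,\varepsilon$, and $\varepsilon$ may change from line to line. We write $e(z)=e^{2\pi iz}$.

Let $G=\mathrm{PSL}_2(\mathbb R)$. We regard $\Gamma_0(N)$ as a subgroup of $G$, and we rescale matrices of positive determinant to have determinant $1$. Put
$$\mathsf n(u)=\begin{pmatrix}1&u\\0&1\end{pmatrix},\qquad a_y=\begin{pmatrix}y^{1/2}&0\\0&y^{-1/2}\end{pmatrix},\qquad \sigma=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad U=\mathsf n(\mathbb Z).$$
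Write $x\in G$ as $\mathsf n(u)a_y\kappa$ with $\kappa$ a rotation, so that $xi=u+iy$. The Haar measure is $dx=y^{-2}du\,dy\,d\kappa$, where $d\kappa$ has mass $1$.

Let $o=(0,1)$. Then $ox=\pm(c,d)$ is the bottom row of $x$, and $|ox|^2=1/y$. Polar coordinates give, for even functions $\psi$,
$$\int_{U\backslash G}\psi(ox)\,dx=\frac1\pi\int_{\mathbb R^2}\psi. \tag{1}$$
Put $j(x)=ci+d$. A function $f$ on the upper half-plane lifts to $\tilde f(x)=j(x)^{-k}f(xi)$.

Let $\nu(N)=[\Gamma_0(1):\Gamma_0(N)]$, so that $N\le\nu(N)\ll N^{1+\varepsilon}$. The volume of $\Gamma_0(N)\backslash G$ is $1/c_N$, where $c_N=3/(\pi\nu(N))$.

If $A$ is left-invariant under a congruence subgroup, $\mathbb EA$ denotes its **mean value** on the quotient. This does not depend on the subgroup. It is unchanged by $x\mapsto\alpha xg$ for $\alpha\in\mathrm{GL}_2^+(\mathbb Q)$ and $g\in G$. We put $\langle A,B\rangle=\mathbb E[A\bar B]$ and $\|A\|^2=\langle A,A\rangle$. The inner product of $L^2(U\backslash G,dx)$ is written $(\cdot,\cdot)$.

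### Newforms

Write $f=\sum_{r\ge1}\lambda_f(r)e_r$, where $e_r(z)=r^{(k-1)/2}e(rz)$. We use the following facts; see [IK, Chapters 5 and 14].

- The $\lambda_f(n)$ are real, $|\lambda_f(n)|\le\tau(n)$, and $\lambda_f(m)\lambda_f(n)=\sum_{d\mid(m,n),\ q\nmid d}\lambda_f(mn/d^2)$.
- The Fricke involution $WA(x)=A(\sigma a_qx)$ satisfies $W\tilde f=i^k\epsilon_f\tilde f$, where $\epsilon_f=\pm1$ is the root number.
- We have $|H_k(q)|\ll q$ and $\|\tilde f\|^2\ll q^\varepsilon$.

We also use the classical fact that $L(1/2,f)\ge0$ ([W], [Ko]; see also [G]).

### Hecke operators

Let $R_n$ be the set of integer matrices $\left(\begin{smallmatrix}a&b\\0&d\end{smallmatrix}\right)$ with $ad=n$ and $0\le b<d$. Let $R_n^*$ consist of the $\nu(n)$ of them with $\gcd(a,b,d)=1$. Define
$$T_nA(x)=\frac1{\sqrt n}\sum_{\alpha\in R_n}A(\alpha x),\qquad M_\ell A(x)=\frac1{\nu(\ell)}\sum_{\alpha\in R_\ell^*}A(\alpha x).$$
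These operators are bounded on $L^2(U\backslash G)$, and on $L^2(\Gamma_0(N)\backslash G)$ when the index is prime to $N$. We have $T_n\tilde f=\lambda_f(n)\tilde f$ for $q\nmid n$. Extracting the gcd of the entries gives
$$\sqrt n\,T_n=\sum_{r^2\ell=n}\nu(\ell)M_\ell,\qquad \nu(\ell)M_\ell=\sum_{r^2n=\ell}\mu(r)\sqrt n\,T_n. \tag{2}$$
For $(\ell,N)=1$ we have the coset decompositions
$$\Delta:=\Gamma_0(N)a_\ell\Gamma_0(N)=\bigsqcup_{\alpha\in R_\ell^*}\Gamma_0(N)\alpha=\bigsqcup_{\delta\in\Gamma_0(N\ell)\backslash\Gamma_0(N)}\Gamma_0(N)a_\ell\delta. \tag{3}$$
Hence $\mathbb E[A(a_\ell x)B(x)]=\mathbb E[(M_\ell A)B]$ for $A,B\in L^2(\Gamma_0(N)\backslash G)$.

On the orthogonal complement of the constants, $T_n$ has norm at most $\tau(n)n^\theta$. Indeed, that space is generated by Maass cusp forms, holomorphic cusp forms and their conjugates, and unitary Eisenstein series. The eigenvalues of the Maass forms obey this bound by the definition of $\theta$, and the others are at most $\tau(n)$ in absolute value. By (2) we obtain the standard equidistribution estimate (compare [COU]):
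$$\mathbb E[A(a_\ell x)B(x)]=\mathbb EA\cdot\mathbb EB+O\big(\ell^{\theta-1/2+\varepsilon}\|A\|\|B\|\big). \tag{4}$$
It holds for all $A,B\in L^2(\Gamma_0(N)\backslash G)$ with $(\ell,N)=1$, uniformly in $N$.

### The Bergman kernel

For $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in G$ put
$$\phi(g)=\frac{k-1}{4\pi}\Big(\frac{2}{a+d+i(b-c)}\Big)^k,\qquad \Pi A(x)=\int_GA(xg)\phi(g)\,dg.$$
Since $k>2$, the function $\phi$ is integrable. On $L^2(\Gamma_0(q)\backslash G)$, the operator $\Pi$ is the orthogonal projection onto the lifts of holomorphic cusp forms of weight $k$; see [KL, §§13–14]. On $L^2(U\backslash G)$ it is given by
$$\Pi H=C_k\sum_{r\ge1}(H,\tilde e_r)\,\tilde e_r,\qquad C_k=\frac{(4\pi)^{k-1}}{(k-2)!}=(\tilde e_r,\tilde e_r)^{-1}. \tag{5}$$
To see (5), note that $\phi(x^{-1}x')=\frac{k-1}{4\pi}\big(j(x)\overline{j(x')}\big)^{-k}(2i/z)^k$ with $z=xi-\overline{x'i}$. Then sum over $U$ by the Lipschitz formula
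$$\frac{k-1}{4\pi}\sum_{b\in\mathbb Z}\Big(\frac{2i}{z+b}\Big)^k=C_k\sum_{r\ge1}r^{k-1}e(rz).$$

## 3. Reduction to a twisted second moment

For $t>0$ define
$$b_r(t)=t^kr^{(k-1)/2}\sum_{mn=r}\big(e^{-2\pi t(m+n)}-e^{-2\pi t(2m+n/2)}\big),\qquad Z_f(t)=\sum_{r\ge1}\lambda_f(r)b_r(t),$$
where $m,n$ are positive integers. Both $m+n$ and $2m+n/2$ are at least $2\sqrt r$, so
$$b_r(t)\ll\tau(r)r^{-1/2}e^{-t\sqrt r}. \tag{6}$$
In particular $Z_f(t)\ll e^{-t}$ for $t\ge1$.

Put $S(t)=t^{k/2}f(it)$. This function is real, satisfies $S(1/(qt))=\epsilon_fS(t)$, and is $O(e^{-t})$ for $t\ge1$. Hecke's integral is
$$\int_0^\infty S(t)\frac{dt}t=(2\pi)^{-k/2}\,\Gamma(k/2)\,L(\tfrac12,f).$$
Splitting it at $q^{-1/2}$ gives
$$L(\tfrac12,f)=(1+\epsilon_f)\sum_{n\ge1}\frac{\lambda_f(n)}{\sqrt n}\,\omega\Big(\frac n{\sqrt q}\Big),\qquad \omega(y)=\int_{2\pi y}^\infty\frac{s^{k/2-1}e^{-s}}{\Gamma(k/2)}\,ds\ll e^{-y}. \tag{7}$$

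**Lemma 1.** *For $f\in H_k(q)$,*
$$L(\tfrac12,f)^4\ll q^\varepsilon\Big(1+\int_{q^{-1/2}}^1Z_f(t)^2\,\frac{dt}t\Big).$$

*Proof.* Let $I=\int_0^\infty(S(t)-S(4t))^2\,dt/t$. A change of variable gives
$$\log4\int_0^\infty S(t)\frac{dt}t=\int_0^\infty\big(S(t)-S(4t)\big)\log t\,\frac{dt}t.$$
By the decay and symmetry of $S$, the part of the right side outside $[1/(4q),1]$ is $O(\log q)$. Applying Cauchy–Schwarz to the rest, we get $L(1/2,f)^2\ll q^\varepsilon(1+I)$.

Let $D(t)=S(t)^2-S(2t)S(t/2)$, so that $D(1/(qt))=D(t)$. Expanding the square gives
$$I=2\int_0^\infty D(t)\frac{dt}t=4\int_{q^{-1/2}}^\infty D(t)\frac{dt}t.$$
The Hecke relation gives $D(t)=\sum_{q\nmid d}d^{-1}Z_f(dt)$. Hence
$$I\le4\int_{q^{-1/2}}^\infty\big(1+\log(t\sqrt q)\big)|Z_f(t)|\frac{dt}t\ll q^\varepsilon\Big(1+\int_{q^{-1/2}}^1|Z_f(t)|\frac{dt}t\Big).$$
Now square and apply Cauchy–Schwarz again. ∎

Write
$$\eta(n)=q^\varepsilon\big(n^{2\theta-1}+q^{\theta-1/2}\big).$$

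**Proposition.** *For $q^{-1/2}\le t\le1$ and $1\le n<q$,*
$$\frac1q\sum_{f\in H_k(q)}\frac{\lambda_f(n)}{\sqrt n}\,\frac{Z_f(t)^2}{\|\tilde f\|^2}\ll\eta(n).$$
*The same bound holds with $\epsilon_f$ inserted in the sum.*

**Proof of the Theorem, assuming the Proposition.** The terms $n\ge q$ in (7) total $O(1)$, so their contribution below is covered by the case $n=1$ of the Proposition. Thus
$$\frac1q\sum_fL(\tfrac12,f)\frac{Z_f(t)^2}{\|\tilde f\|^2}\ll\eta(1)+\sum_{n<q}e^{-n/\sqrt q}\,\eta(n)\ll q^{\theta+\varepsilon}.$$
Since $L(1/2,f)\ge0$ and $\|\tilde f\|^2\ll q^\varepsilon$, we may delete the denominator $\|\tilde f\|^2$.

If the integral in Lemma 1 is at most $1$, then $L(1/2,f)\ll q^\varepsilon$. Otherwise the term $1$ in that lemma can be dropped. In either case
$$L(\tfrac12,f)^5\ll q^\varepsilon\Big(1+\int_{q^{-1/2}}^1L(\tfrac12,f)Z_f(t)^2\frac{dt}t\Big).$$
Summing over $f$ proves the Theorem. ∎

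## 4. Parallel and non-parallel pairs

Let $(\ell,N)=1$. Given functions $H_1,H_2$ on $U\backslash G$, put $P_i(x)=\sum_{\gamma\in U\backslash\Gamma_0(N)}H_i(\gamma x)$. Then $P_1(a_\ell x)P_2(x)$ is a sum over pairs $(\gamma_1,\gamma_2)$.

Call a pair *parallel* if the vectors $o\gamma_1a_\ell$ and $o\gamma_2$ are parallel, that is, if $\gamma_1a_\ell\gamma_2^{-1}$ is upper triangular. Split the sum accordingly:
$$P_1(a_\ell x)P_2(x)=\Sigma^{\rm par}(x)+\Sigma^{\rm non}(x).$$

**Lemma 2.** *Both parts are $\Gamma_0(N\ell)$-invariant. If $H_1,H_2\ge0$, or if the sums and integrals converge absolutely, then*
$$\mathbb E\,\Sigma^{\rm par}=c_N\int_{U\backslash G}(M_\ell H_1)\,H_2,\qquad \mathbb E\,\Sigma^{\rm non}=c_N\int_{U\backslash G}\big(M_\ell(P_1-H_1)\big)\,H_2 .$$

*Proof.* Replacing $x$ by $\delta x$ with $\delta\in\Gamma_0(N\ell)$ replaces $(\gamma_1,\gamma_2)$ by $(\gamma_1a_\ell\delta a_\ell^{-1},\gamma_2\delta)$. This does not change $\gamma_1a_\ell\gamma_2^{-1}$, which proves the invariance.

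Next average $P_1(a_\ell\delta x)P_2(\delta x)$ over $\delta\in\Gamma_0(N\ell)\backslash\Gamma_0(N)$. Put $\gamma=\gamma_2\delta$ and $\beta\gamma=\gamma_1a_\ell\delta$. By (3), the average is
$$\sum_{\gamma\in U\backslash\Gamma_0(N)}H_2(\gamma x)\cdot\frac1{\nu(\ell)}\sum_{\beta\in U\backslash\Delta}H_1(\beta\gamma x).$$
The last factor equals $M_\ell P_1(\gamma x)$. The parallel pairs correspond to upper triangular $\beta$. These are represented by $R_\ell^*$ and contribute $M_\ell H_1(\gamma x)$. Unfolding the sum over $\gamma$ gives both formulas. ∎

Let $V$ be the set of primitive vectors of $\mathbb Z^2$ up to sign. Taking bottom rows identifies $U\backslash\Gamma_0(1)$ with $V$. For $\rho\ge1$ put
$$\Omega(\xi)=\rho\,e^{-\rho^2|\xi|^2},\qquad K_\rho(x)=\sum_{v\in V}\Omega(vx).$$
Note that $\int_{\mathbb R^2}\Omega=\pi/\rho$ and $\int_{\mathbb R^2}\Omega^2=\pi/2$. The next lemma is in the spirit of the mean value formulas of the geometry of numbers; compare [Sc].

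**Lemma 3.** *We have $\|K_\rho\|\ll1$. For $\ell\ge1$ and $g\in G$, write*
$$K_\rho(a_\ell xg)K_\rho(x)=\sum_{v_1,v_2\in V}\Omega(v_1a_\ell xg)\,\Omega(v_2x)=K^{\rm par}(x)+K^{\rm non}(x),$$
*according to whether $v_1a_\ell$ is parallel to $v_2$. Then, uniformly in $\rho,\ell,g$,*
$$\mathbb EK^{\rm par}\ll\tau(\ell)\ell^{-1/2},\qquad \|K^{\rm non}\|\ll1.$$

*Proof.* To bound $K_\rho(x)$ we may assume $y\ge\sqrt3/2$. Since $|(c,d)x|^2=c^2y+(cu+d)^2/y$ and $\rho\ge 1$,
$$K_\rho(x)\le\rho\Big(1+\sum_{c\ge1}e^{-c^2y}\big(1+\sqrt{\pi y}\big)\Big)\ll\rho.$$
Unfolding and (1) give $\mathbb EK_\rho\ll1/\rho$. Hence $\|K_\rho\|\ll1$.

Now apply Lemma 2 with $N=1$, $H_1(x)=\Omega(oxg)$ and $H_2(x)=\Omega(ox)$.

*Parallel pairs.* For $\alpha=\left(\begin{smallmatrix}a&b\\0&d\end{smallmatrix}\right)\in R_\ell$, rescaled to determinant $1$, we have $o\alpha=\sqrt{d/a}\,o$. By (1) and Cauchy–Schwarz,
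$$\int_{U\backslash G}H_1(\alpha x)H_2(x)\,dx=\frac1\pi\int_{\mathbb R^2}\Omega\big(\sqrt{d/a}\,\xi g\big)\,\Omega(\xi)\,d\xi\ll\sqrt{a/d}.$$
Therefore $\mathbb EK^{\rm par}\ll\ell^{-1}\sum_{ad=\ell}d\sqrt{a/d}=\tau(\ell)\ell^{-1/2}$.

*Non-parallel pairs.* Put $Q(x)=(P_1-H_1)(x)=\sum_{v\ne o}\Omega(vxg)$. Dropping the primitivity condition, we have for every $x$
$$\int_0^1Q(\mathsf n(s)x)\,ds\le\sum_{c\ge1}\int_{\mathbb R}\Omega\big((c,s)xg\big)\,ds\le\int_{\mathbb R^2}\Omega=\frac\pi\rho.$$
The second inequality holds because the inner integral is a centred Gaussian in $c$, and so decreases for $c\ge0$.

For $\alpha\in R_\ell$ we have $\alpha\,\mathsf n(s)=\mathsf n(as/d)\,\alpha$. As $s$ runs over $[0,\ell]$, the number $as/d$ runs over $a^2$ full periods. So the average of $M_\ell Q(\mathsf n(s)x)$ over $s\in[0,\ell]$ is also at most $\pi/\rho$. Both $H_2$ and the measure on $U\backslash G$ are invariant under $x\mapsto\mathsf n(s)x$. Hence
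$$\mathbb EK^{\rm non}\ll\frac1\rho\int_{U\backslash G}H_2=\rho^{-2}.$$
Since $K^{\rm non}\ll\rho^2$ pointwise, $\|K^{\rm non}\|^2\ll1$. ∎

## 5. $Z_f(t)$ as a period

Fix $t\in[q^{-1/2},1]$. Put $\rho=t\sqrt q\ge1$ and $b_r=b_r(t)$.

**The bounded theta series.** For $s>0$, Poisson summation in the second coordinate gives
$$\vartheta_s(x):=s\sum_{v\in\mathbb Z^2}e^{-\pi s^2|vx|^2}=\sqrt y\sum_{m,n\in\mathbb Z}e^{-\pi y(s^2m^2+n^2/s^2)}e(mnu).$$
This function is $\Gamma_0(1)$-invariant. In $\vartheta_1-\vartheta_2$ the terms $m=n=0$ cancel, so the difference is bounded for $y\ge\sqrt3/2$, and hence everywhere. Define
$$\Theta=\vartheta_1-\vartheta_2-\mathbb E[\vartheta_1-\vartheta_2].$$
Then $\Theta$ is a fixed real bounded function with $\mathbb E\Theta=0$. For $r\ge1$ its $r$-th Fourier coefficient in $u$ is
$$\Theta_r(y)=2\sqrt y\sum_{mn=r}\big(e^{-\pi y(m^2+n^2)}-e^{-\pi y(4m^2+n^2/4)}\big),$$
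where again $m,n\ge1$.

**The square-integrable theta series.** Put
$$\Phi(c,d)=\rho^{k+1}(d-ic)^ke^{-\pi\rho^2(c^2+d^2)},\qquad E(x)=\sum_{v\in V}\Phi(vx).$$
Since $|\Phi|\ll\Omega$, Lemma 3 gives $\|E\|\ll1$. Under rotations on the right, $E$ transforms by a nontrivial character, so $\mathbb EE=0$.

**Their product.** Define
$$F(x)=\Theta(x)E(a_qx),\qquad H(x)=\Theta(x)\Phi(oa_qx),\qquad P(x)=\sum_{\gamma\in U\backslash\Gamma_0(q)}H(\gamma x).$$
If $\gamma$ has bottom row $(qc,d)$, then $oa_q\gamma=(c,d)a_q$. Therefore
$$P(x)=\Theta(x)\sum_{v\in V_q}\Phi(va_qx),\qquad V_q=\{(c,d)\in V:q\nmid d\}. \tag{8}$$
The omitted vectors satisfy $(c,qd)a_q=\sqrt q\,(c,d)$, so
$$\sum_{v\in V\setminus V_q}|\Phi(va_qx)|\ll q^{-1/2}K_{\rho\sqrt q}(x). \tag{9}$$
By Lemma 3 it follows that
$$\|F\|,\ \|P\|\ll1,\qquad\|P-F\|\ll q^{-1/2}. \tag{10}$$
Also $H\in L^1\cap L^2(U\backslash G)$, by (1).

The next computation is a Rankin–Selberg unfolding, and is essentially an explicit case of Shimizu's theta lift [Sh].

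**Lemma 4.** *We have $(H,\tilde e_r)=2\sqrt q\,b_r$ and $\langle P,\tilde f\rangle=2c_q\sqrt q\,Z_f(t)$.*

*Proof.* Since $\Phi(oa_qx)=\rho\,t^k\,\overline{j(x)}^{\,k}e^{-\pi t^2/y}$,
$$(H,\tilde e_r)=\rho\,t^kr^{(k-1)/2}\int_0^\infty e^{-\pi t^2/y-2\pi ry}\,\Theta_r(y)\frac{dy}{y^2}.$$
When $mn=r$ we have $m^2+n^2+2r=(m+n)^2$ and $4m^2+n^2/4+2r=(2m+n/2)^2$. The first claim now follows from $\rho/t=\sqrt q$ and the elementary integral
$$\int_0^\infty e^{-\pi t^2/y-\pi s^2y}\,y^{-3/2}\,dy=t^{-1}e^{-2\pi ts}\qquad(s>0).$$
For the second claim, unfold to get $\langle P,\tilde f\rangle=c_q\int_{U\backslash G}H\overline{\tilde f}$, and insert $f=\sum\lambda_f(r)e_r$. The factor $e^{-\pi t^2/y}$ ensures absolute convergence. ∎

## 6. Proof of the Proposition

Suppose $k\in\{4,6,8,10,14\}$. There are then no oldforms, so $H_k(q)$ is an orthogonal basis of the cusp forms. By Lemma 4,
$$\langle T_n\Pi P,P\rangle=4qc_q^2\sum_{f\in H_k(q)}\lambda_f(n)\frac{Z_f(t)^2}{\|\tilde f\|^2},\qquad qc_q^2\asymp\frac1q. \tag{11}$$
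Replacing $\Pi$ by $W\Pi$ inserts $i^k\epsilon_f$ in the sum. By (2), and because $\ell\,\eta(\ell)$ is increasing, it suffices to prove
$$\langle M_\ell W\Pi P,P\rangle\ll\eta(\ell),\qquad\langle M_\ell\Pi P,P\rangle\ll\eta(\ell)\qquad(1\le\ell<q). \tag{12}$$

Call $A\in L^2(\Gamma_0(\ell)\backslash G)$ *good* if $\|A\|\ll1$ and $\mathbb EA\ll\ell^{\theta-1/2+\varepsilon}$. Applying (4) at level $\ell$, with $a_q$ in place of $a_\ell$, gives
$$\mathbb E[A(a_qx)B(x)]\ll\eta(\ell)\qquad\text{for good }A,B. \tag{13}$$
All estimates below are uniform in $g\in G$, so they may be integrated against $\phi\in L^1(G)$.

### The term with the root number

We have
$$\langle M_\ell W\Pi P,P\rangle=\int_G\phi(g)\,\mathbb E\big[(WP)(a_\ell xg)\overline{P(x)}\big]\,dg.$$
By (10), we may replace $P$ by $F$ with an error $O(q^{-1/2})$. Since $a_q\sigma a_q=\sigma$, we have $WF(x)=\Theta(a_qx)E(x)$. As $a_q$ and $a_\ell$ commute,
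$$(WF)(a_\ell xg)\overline{F(x)}=A(a_qx)B(x),$$
where
$$A(x)=\Theta(a_\ell xg)\overline{E(x)},\qquad B(x)=E(a_\ell xg)\Theta(x).$$
Both functions have norm $O(1)$, because $\Theta$ is bounded and $\|E\|\ll1$. Their means are $O(\ell^{\theta-1/2+\varepsilon})$ by (4) at level $1$, because $\mathbb E\Theta=0$. So both are good, and (13) gives the first bound in (12).

### The term without the root number

We have
$$\langle M_\ell\Pi P,P\rangle=\int_G\phi(g)\,\mathbb E\big[P(a_\ell xg)\overline{P(x)}\big]\,dg.$$
Now put $B(x)=\Theta(a_\ell xg)\Theta(x)$, which is good for the same reasons as before. By (8),
$$P(a_\ell xg)\overline{P(x)}=B(x)\sum_{v_1,v_2\in V_q}\Phi(v_1a_\ell a_qxg)\,\overline{\Phi(v_2a_qx)}.$$
Split this sum according to whether $v_1a_\ell$ is parallel to $v_2$. Since $v_ia_q=oa_q\gamma_i$ is a multiple of $o\gamma_i$, this is the splitting of Lemma 2 with $N=q$, $H_1(x)=H(xg)$ and $H_2=\bar H$. Lemma 3 guarantees absolute convergence.

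**Non-parallel pairs.** Extend the sum from $V_q\times V_q$ to $V\times V$. By (9), the added terms are
$$\ll q^{-1/2}\big(K_{\rho\sqrt q}(a_\ell xg)K_\rho(a_qx)+K_\rho(a_qa_\ell xg)K_{\rho\sqrt q}(x)\big).$$
Their mean is $O(q^{-1/2})$, by Cauchy–Schwarz and Lemma 3. The extended expression is $A(a_qx)B(x)$, where now
$$A(x)=\sum_{\substack{v_1,v_2\in V\\ v_1a_\ell\,\nparallel\, v_2}}\Phi(v_1a_\ell xg)\,\overline{\Phi(v_2x)}.$$
This function is $\Gamma_0(\ell)$-invariant by Lemma 2. Since $|A|\ll K^{\rm non}$, Lemma 3 gives $\|A\|\ll1$. By (4) at level $1$ and Lemma 3,
$$\mathbb EA=\mathbb E\big[E(a_\ell xg)\overline{E(x)}\big]+O(\mathbb EK^{\rm par})\ll\ell^{\theta-1/2+\varepsilon}.$$
So $A$ is good. By (13), the non-parallel pairs contribute $O(\eta(\ell))$.

**Parallel pairs.** By Lemma 2, their contribution after integration against $\phi$ is exactly $c_q(M_\ell\Pi H,H)$. The definition of $T_n$ gives $T_n\tilde e_r=\sum_{ad=n,\ d\mid r}\tilde e_{ar/d}$. Hence (5), Lemma 4 and (6) give, for $n<q$,
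$$(T_n\Pi H,H)=4C_k\,q\sum_{ad=n}\sum_{s\ge1}b_{ds}b_{as}\ll\frac{q^{1+\varepsilon}}{\sqrt n}\sum_{s\ge1}\frac{\tau(s)^2}{s}e^{-\sqrt{s/q}}\ll\frac{q^{1+\varepsilon}}{\sqrt n}.$$
By (2), we conclude that $c_q(M_\ell\Pi H,H)\ll q^\varepsilon/\ell\ll\eta(\ell)$.

This proves (12). The Proposition and the Theorem follow for $k\in\{4,6,8,10,14\}$, which is the theorem of Kıral and Young. ∎

## 7. The other even weights

For general even $k\ge4$, the proof of (12) is unchanged. The only difference is that (11) holds with the projection $\Pi^{\rm new}=\Pi-\Pi^{\rm old}$ onto the newforms in place of $\Pi$. The operators $M_\ell$ and $W$ have norm at most $1$, and $\|P\|\ll1$. By (10), it therefore suffices to show that
$$\|\Pi^{\rm old}F\|\ll q^{\theta-1/2+\varepsilon}. \tag{14}$$
We may assume that $q$ is large.

The old space is spanned by the functions $\tilde h(x)$ and $\tilde h(a_qx)$, where $\tilde h$ runs over a fixed orthonormal basis of the lifted cusp forms of weight $k$ and level one. Each $\tilde h$ is bounded and has mean zero. By (4), the Gram matrix of these $O(1)$ functions is the identity plus $O(q^{\theta-1/2+\varepsilon})$. The inner products of $F$ with them are
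$$\mathbb E\big[E(a_qx)\cdot(\Theta\overline{\tilde h})(x)\big]\qquad\text{and}\qquad\mathbb E\big[(E\overline{\tilde h})(a_qx)\cdot\Theta(x)\big].$$
Both are $O(q^{\theta-1/2+\varepsilon})$ by (4), since $\mathbb EE=\mathbb E\Theta=0$. This proves (14), and hence the Theorem for all even $k\ge4$. ∎
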